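\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\ud}{\overline{d}}
\newcommand{\Rd}{\overline{\operatorname{Rd}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}[1]{\widehat{#1}}

\title{Infinite graphs with monochromatic copies of positive upper density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A countably infinite graph $G$ is \emph{$r$-Ramsey-dense} if every $r$-edge coloring of the complete graph on $\NN$ contains a monochromatic copy of $G$ of positive upper density. Answering a question of Corsten, DeBiasio and McKenney, and extending several of their results, we show that
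\begin{itemize}
\item some graph with infinitely many disjoint ruling sets is $r$-Ramsey-dense for all $r$ (a \emph{ruling set} is a finite set dominating all but finitely many vertices);
\item an $r$-Ramsey-dense graph with disjoint ruling sets of sizes $s_1,s_2,\dots$ exists iff $\sum_j(1-1/r)^{s_j}<\infty$;
\item for every odd $r\ge3$ the $r$-Ramsey-dense graphs can be characterized by explicit conditions on $G$, and so can the graphs which are $r$-Ramsey-dense for all $r$;
\item for $r\ge 3$ the density has a positive lower bound over all $r$-edge colorings iff $G$ has infinitely many components, or $G$ splits into finitely many independent sets so that each vertex has finitely many neighbors in the sets preceding its own.
\end{itemize}
\end{abstract}

\section{Introduction}

We would like to know which infinite graphs appear, in one color and on a large set of vertices, in every finite edge coloring of the complete graph $K_\NN$. All graphs below are countably infinite, and copies need not be induced.

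The \emph{upper density} of $A\subseteq\NN$ is $\ud(A)=\limsup_n|A\cap\{1,\dots,n\}|/n$. A graph $G$ is \emph{$r$-Ramsey-dense} if every $r$-edge coloring of $K_\NN$ has a monochromatic copy of $G$ whose vertex set has positive upper density. The \emph{Ramsey upper density} $\Rd_r(G)$ is the supremum of those $\lambda$ for which upper density at least $\lambda$ can be reached in every $r$-edge coloring.

The path $P_\infty$ was the first graph to be studied. Rado's partition theorem \cite{R} gives $\Rd_r(P_\infty)\ge1/r$. Erd\H os and Galvin \cite{EG} improved this for two colors, and the value $\Rd_2(P_\infty)=(12+\sqrt8)/17$ was found in \cite{CDLL}. Elekes, Soukup, Soukup and Szentmikl\'ossy \cite{ESSS} extended Rado's theorem to powers of paths by coloring the vertices with the help of an ultrafilter. This device also underlies the work of Lamaison \cite{L}, who determined $\Rd_2$ up to a factor of $2$ for locally finite graphs, and that of Corsten, DeBiasio and McKenney \cite{CDM} on general graphs.

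A finite set $R\subseteq V(G)$ is \emph{ruling} if all but finitely many vertices have a neighbor in $R$. The \emph{ruling number} of $G$ is the supremum of the sizes of the families of pairwise disjoint ruling sets. By \cite[Theorem 1.6]{CDM}, a graph with finite ruling number is $r$-Ramsey-dense for all $r$. The authors asked whether a $2$-Ramsey-dense graph can have infinite ruling number \cite[Problem 1.11]{CDM}, and noted that a negative answer would characterize these graphs. They showed that there is no such graph if the sizes of the ruling sets grow slowly enough.

In Section \ref{sc:ruling} we prove that the answer is positive, for any number of colors, and we find the exact rate of growth that is needed (Theorem \ref{tm:ruling}): disjoint ruling sets of sizes $s_1,s_2,\dots$ occur in some $r$-Ramsey-dense graph iff
\[
\sum_{j}\left(1-1/r\right)^{s_j}<\infty .
\]

Thus a characterization has to look different from the one suggested in \cite{CDM}. We introduce two properties of a graph, being \emph{$\theta$-unruled} and being \emph{$\theta$-contracting}; see Section \ref{sc:not} for the definitions. In Section \ref{sc:char} we use them to characterize the $r$-Ramsey-dense graphs for each odd $r\ge3$ (Theorem \ref{tm:odd}). We also obtain (Theorem \ref{tm:all})
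\[
G\text{ is $r$-Ramsey-dense for all $r$}\iff G\text{ is $\theta$-contracting for all $\theta>0$}.
\]
For a fixed even $r$, including $r=2$, we have a necessary condition and a sufficient condition but no characterization.

The colorings needed for these results are built in Section \ref{sc:col}. Section \ref{sc:uf} contains our main tool, a random version of the vertex coloring of \cite[Lemma 2.2]{ESSS}. We put a measure on the space of ultrafilters and show that almost every choice has the required properties.

In Section \ref{sc:Rd} the same tool gives a description of the graphs with $\Rd_r(G)>0$ for each $r\ge3$ (Theorem \ref{tm:Rd}). A further example and some open problems are collected in Section \ref{sc:prob}.

\section{Notations, preliminaries}\label{sc:not}

We write $\NN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Given an edge coloring $c$ of $K_\NN$ with colors from $[r]$, let
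\[
N(x,i)=\{y\in\NN\setm\{x\}:c(xy)=i\}.
\]
An \emph{embedding of $G$ in color $i$} is an injection $f:V(G)\to\NN$ which sends each edge to an edge of color $i$. It is \emph{dense} if its range has positive upper density. The neighborhood of $v$ in $G$ is $N_G(v)$.

A \emph{$\theta$-random subset} of a countable set contains each element independently with probability $\theta\in[0,1]$. If $\mc U$ is a family of subsets of a finite set $A$, then $P_\theta(\mc U)$ is the probability that a $\theta$-random subset of $A$ belongs to $\mc U$. We call $\mc U$ an \emph{up-set} if it is closed under taking supersets in $A$.

\begin{definition}
A graph $G$ is \emph{$\theta$-unruled} if, with positive probability, a $\theta$-random subset of $V(G)$ meets every ruling set.
\end{definition}

In particular, $G$ is $0$-unruled iff it has no ruling set.

\begin{definition}\label{df:contr}
A set $L\subseteq V(G)$ is \emph{closed} if the \emph{trace} $\tr(v)=N_G(v)\cap L$ is finite for every $v\notin L$.

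We say that $G$ is \emph{$\theta$-contracting} if for every non-decreasing $g:\NN\cup\{0\}\to\NN$ there are a closed set $L$ and $\delta>0$ with the following property. For each finite $H\subseteq V(G)\setm L$ there is a finite independent set $Y\subseteq V(G)\setm(L\cup H)$ such that
\begin{enumerate}[(a)]
\item there is no edge between $Y$ and $H$;
\item with probability at least $\delta$, a $\theta$-random subset of $F=\bigcup_{v\in Y}\tr(v)$ contains the traces of at least $g(|F|+|H|)$ vertices of $Y$.
\end{enumerate}
\end{definition}

\noindent\emph{Remark.} Since $Y$ is never empty, $V(G)\setm L$ must be infinite. The name comes from the strongly contracting graphs of \cite{CDM}, which have arbitrarily large independent sets with neighborhoods of bounded size. Here only the neighbors in $L$ are counted.

\begin{obs}\label{obs}
Both properties are preserved when $\theta$ increases. Moreover,
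\begin{enumerate}[(1)]
\item $G$ is $\theta$-unruled iff there is $\delta>0$ such that, for every finite $K\subseteq V(G)$, a $\theta$-random set meets all ruling subsets of $K$ with probability at least $\delta$;
\item a graph with finite ruling number is $\theta$-contracting for all $\theta>0$, and a graph without ruling sets is $0$-contracting as well;
\item every $\theta$-contracting graph is $\theta$-unruled.
\end{enumerate}
\end{obs}

\begin{proof}
Monotonicity is clear, and (1) follows from the continuity of the measure.

(2) Let $L$ be the union of a maximal family of disjoint ruling sets. Then $L$ is finite, so it is closed, and no subset of $V(G)\setm L$ is ruling. Given $H$, we can therefore pick $g(|L|+|H|)$ vertices outside $L\cup H$, one by one, each having no neighbor in $H$ or among the earlier ones. Take $\delta=\theta^{|L|}$, where $0^0=1$.

(3) Take $L$ and $\delta$ for $g(n)=n+1$, and fix a finite $K$. Only finitely many vertices, say $n$, fail to have a neighbor in every ruling subset of $K$. Choose a finite $H\subseteq V(G)\setm L$ with $K\setm L\subseteq H$ and $|H|\ge n$, and take the corresponding $Y$. With probability at least $\delta$, a $\theta$-random set $S$ contains the traces of more than $n$ vertices of $Y$. One of these, say $v$, has a neighbor in every ruling subset of $K$, and $N_G(v)\cap K\subseteq\tr(v)\subseteq S$. Now apply (1).
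\end{proof}

\section{Colorings without dense copies}\label{sc:col}

All our necessary conditions for being Ramsey-dense come from one family of colorings. They combine the digit rule which defines the Rado graph (see \cite{CDM}) with Sierpi\'nski's comparison of two orderings \cite{S}. In addition, every edge whose smaller end is not tiny compared to its larger end receives color $1$.

\begin{theorem}\label{tm:nec}
Let $a\ge1$ and $b\ge0$ be integers, and let $\alpha,\beta\in[0,1]$ satisfy $a\alpha+b\beta=1$. If $G$ is $(a+2b)$-Ramsey-dense, then either $G$ is $\alpha$-unruled, or $b\ge1$ and $G$ is $\beta$-contracting.
\end{theorem}

\begin{proof}
Fix a function $g$ as in Definition \ref{df:contr}. It suffices to show that either $G$ is $\alpha$-unruled, or $b\ge1$ and suitable $L$ and $\delta$ exist for this $g$ and $\theta=\beta$.

Give probability $\alpha$ to each of the letters $1,\dots,a$ and probability $\beta$ to each of $a+1,\dots,a+b$. Let $P$ denote the product measure on the words $\pi\in[a+b]^k$. Choose $M_k$ so that $M_kP(\pi)\ge kg(k)$ whenever $P(\pi)>0$. Let $T_k$ be the set of the $2^{k-1}$ odd multiples of $2^{-k}$ in $(0,1)$.

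A \emph{window of rank $k$} is an interval of $\NN$ in which each element $y$ is labeled by a \emph{level} $t(y)\in T_k$ and a \emph{word} $\pi_y\in[a+b]^k$, so that each pair $(t,\pi)$ is used exactly $\lceil M_kP(\pi)\rceil$ times. Let $\ell_k$ be the length of such a window. The elements of a given level in a window form a \emph{cell}. For any set $\Pi$ of words,
\begin{equation}\label{eq:cell}
\text{the proportion of a cell with word in $\Pi$ is at most $2P(\Pi)$.}
\end{equation}

Partition $\NN$ into windows of non-decreasing ranks. We use each rank a finite, positive number of times, and we let the windows of rank $k\ge2$ begin after $k\ell_k$. The rank of a number is that of its window. Note that for $k\ge2$ all elements of $[k]$ have rank less than $k$.

Let $x<y$, where $y$ has rank $k$. If $x>k$ or $t(x)=t(y)$, let $c(xy)=1$. Otherwise let
\[
c(xy)=\begin{cases}
\pi_y(x)+b&\text{if $\pi_y(x)>a$ and $t(x)>t(y)$,}\\
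\pi_y(x)&\text{in all other cases.}
\end{cases}
\]
This coloring uses at most $a+2b$ colors, so $G$ has a dense embedding $f$ in some color $i$. The length of a window is negligible compared to its position. Hence there is $\eta>0$ such that the range of $f$ fills at least an $\eta$ fraction of infinitely many windows. Call these windows \emph{heavy}.

\medskip\noindent\textbf{Case 1:} $i\le a$.

Fix a finite $K\subseteq V(G)$. All but finitely many vertices $v$ have a neighbor in every ruling subset of $K$. If $v$ is such a vertex and $y=f(v)$ has large rank, then
\[
\{z\in K:\pi_y(f(z))=i\}\supseteq N_G(v)\cap K,
\]
so the set on the left meets every ruling subset of $K$. For a $P$-random word this set is an $\alpha$-random subset of $K$. Applying \eqref{eq:cell} in a heavy window of large rank, we see that an $\alpha$-random set meets all ruling subsets of $K$ with probability at least $\eta/2$. So $G$ is $\alpha$-unruled by Observation \ref{obs}(1).

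\medskip\noindent\textbf{Case 2:} $i>a$.

Now $b\ge1$. By the symmetry $t\mapsto1-t$ we may assume that $i\le a+b$. Then, for $x<y$,
\begin{equation}\label{eq:colori}
c(xy)=i\quad\text{iff}\quad x\le\operatorname{rank}(y),\ \ t(x)<t(y)\ \text{ and }\ \pi_y(x)=i.
\end{equation}

Call a cell \emph{heavy} if the range of $f$ fills at least an $\eta/2$ fraction of it. At least an $\eta/2$ fraction of the cells of a heavy window are heavy. Let $J_k$ be the union of the intervals $(t-2^{-k},t)$, where $t$ runs over the levels of the heavy cells of rank $k$. Then $J_k$ has Lebesgue measure at least $\eta/4$ for infinitely many $k$. So some irrational $s$ belongs to infinitely many $J_k$. Let
\[
L=\{v\in V(G):t(f(v))<s\}.
\]
If $v\notin L$ and $z\in\tr(v)$, then $f(z)$ has lower level than $f(v)$, and \eqref{eq:colori} gives $f(z)\le\operatorname{rank}(f(v))$. Thus $L$ is closed.

Let $H\subseteq V(G)\setm L$ be finite. Take $k\ge\max\{2,4/\eta\}$ with $s\in J_k$ and $f(H)\subseteq[k]$. Choose a heavy cell $C$ of rank $k$ whose level $t$ satisfies $t-2^{-k}<s<t$, and let $Y=f^{-1}(C)$. This set avoids $L\cup H$, and it is independent because the edges inside $C$ have color $1$.

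If $z\in H$, then the level of $f(z)$ is a multiple of $2^{-(k-1)}$ greater than $s$, so it is greater than $t$. By \eqref{eq:colori}, $z$ has no neighbor in $Y$.

Finally, $F=\bigcup_{v\in Y}\tr(v)$ is mapped into $[k]$, so $|F|+|H|\le k$. Call a word $\pi$ \emph{rich} if it occurs in $C$ and at least an $\eta/4$ fraction of its occurrences in $C$ are in the range of $f$. Rich words occupy at least an $\eta/4$ fraction of $C$, so they have probability at least $\eta/8$ by \eqref{eq:cell}. For a $P$-random word $\pi$, the set
\[
S_\pi=\{z\in F:\pi(f(z))=i\}
\]
is a $\beta$-random subset of $F$. It contains the trace of each $v\in Y$ with $\pi_{f(v)}=\pi$. If $\pi$ is rich, then there are at least $\eta kg(k)/4\ge g(|F|+|H|)$ such vertices. Hence $L$ and $\delta=\eta/8$ are as required.
\end{proof}

\section{Random ultrafilters}\label{sc:uf}

Throughout this section $c$ is a fixed $r$-edge coloring of $K_\NN$. As in \cite{ESSS}, a non-principal ultrafilter $u$ partitions $\NN$ into the sets
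\[
V_i(u)=\{x\in\NN:N(x,i)\in u\}\qquad(i\in[r]).
\]
We will need several ultrafilters at once, suitably related to each other, and we find them by a measure argument.

\subsection{A measure and a kernel}

Fix a non-principal ultrafilter $\mc F$ on $\NN$ and let $\mu(A)=\lim_{n\to\mc F}|A\cap[n]|/n$. Choose a countable algebra $\mc A$ of subsets of $\NN$ which contains the finite sets, the sets $N(x,i)$, and the sets
\begin{equation}\label{eq:level}
\{x:\mu(D\cap N(x,i))>q\}\qquad(D\in\mc A,\ i\in[r],\ q\in\mathbb Q).
\end{equation}
Let $\Omega$ be the space of ultrafilters of $\mc A$. It is compact and metrizable, and its clopen sets are the sets $\wh D=\{u:D\in u\}$ with $D\in\mc A$. We identify $\NN$ with the dense set of principal ultrafilters. Thus $u$ is in the closure of $A\subseteq\NN$ iff $A$ meets every $D\in u$. If $u$ is non-principal, all these intersections are then infinite. Note that $\wh{N(x,i)}$ is a neighborhood of $u$ iff $x\in V_i(u)$.

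There is a Borel probability measure $\nu$ on $\Omega$ with $\nu(\wh D)=\mu(D)$, and $\nu$-almost every ultrafilter is non-principal. Powers of $\Omega$ carry the product measure. A Borel set is \emph{positive} if it has positive measure.

The functions in the next lemma form an ordered analogue of a graph limit, cf.\ \cite{ES}. They need not be symmetric.

\begin{lemma}\label{lm:kernel}
There are Borel functions $W_1,\dots,W_r:\Omega^2\to[0,1]$ such that
\begin{enumerate}[(a)]
\item for each $u$ we have $\sum_iW_i(u,v)=1$ for almost all $v$;
\item for $x\in\NN$, the function $W_i(x,\cdot)$ is almost everywhere the indicator of $\wh{N(x,i)}$;
\item for all $m\ge1$ and $\Phi\in L^1(\nu^m)$, the map
$u\mapsto\int\Phi(\mathbf w)\prod_{j\le m}W_i(u,w_j)\,d\nu^m(\mathbf w)$
is continuous on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
As the sets \eqref{eq:level} are in $\mc A$, the map $x\mapsto\mu(D\cap N(x,i))$ extends to a continuous map $u\mapsto\lambda_{u,i}(D)$ on $\Omega$. For fixed $u$, the set functions $\lambda_{u,i}$ are non-negative and finitely additive, and their sum is $\mu$. So they extend to Borel measures with sum $\nu$.

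Take an increasing sequence of finite partitions generating $\mc A$, and let $D_n(v)$ be the member of the $n$th partition which belongs to $v$. Put
\[
W_i(u,v)=\limsup_n\frac{\lambda_{u,i}(D_n(v))}{\mu(D_n(v))},
\]
where $0/0=0$. This is a Borel function, and by martingale convergence $W_i(u,\cdot)$ is a density of $\lambda_{u,i}$. This gives (a) and (b). It also gives (c) when $\Phi$ is the indicator of a product of clopen sets. Linear combinations of such indicators are dense in $L^1$, and convergence of $\Phi$ in $L^1$ implies uniform convergence of the maps in (c).
\end{proof}

Next we pass from $W_i$ to actual vertices. The use of Fatou's lemma in part (b) is familiar from Bergelson's intersectivity lemma \cite{B}.

\begin{lemma}\label{lm:ae}
Let $i\in[r]$ and $m\ge1$. For $\mathbf w\in\Omega^m$ write $V_i(\mathbf w)=\bigcap_{j\le m}V_i(w_j)$.
\begin{enumerate}[(a)]
\item For almost all $(u,\mathbf w)$ such that $W_i(u,w_j)>0$ for every $j$, the point $u$ is in the closure of $V_i(\mathbf w)$.
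\item For almost all $\mathbf w$, every $D\in\mc A$ satisfies
\[
\ud\big(D\cap V_i(\mathbf w)\big)\ge\int_{\wh D}\prod_{j\le m}W_i(v,w_j)\,d\nu(v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a Borel set $B\subseteq\Omega^m$ let $\varphi_B(u)=\int_B\prod_jW_i(u,w_j)\,d\nu^m(\mathbf w)$. By Lemma \ref{lm:kernel} this function is continuous, and for $x\in\NN$ its value is the measure of $\{\mathbf w\in B:x\in V_i(\mathbf w)\}$. Since $\mc A$ is countable, we may fix $D\in\mc A$ in both parts.

(a) Let $B=\{\mathbf w:D\cap V_i(\mathbf w)=\emptyset\}$, a closed set. Then $\varphi_B$ vanishes on $D$, hence on $\wh D$. So $\prod_jW_i(u,w_j)=0$ almost everywhere on $\wh D\times B$, as required.

(b) Let $d_n(\mathbf w)=|D\cap V_i(\mathbf w)\cap[n]|/n$. For every Borel set $B$, Fatou's lemma gives
\[
\int_B\limsup_nd_n\ \ge\ \lim_{n\to\mc F}\int_Bd_n\ =\ \lim_{n\to\mc F}\frac1n\sum_{y\in D\cap[n]}\varphi_B(y)\ =\ \int_{\wh D}\varphi_B\,d\nu .
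\]
The last equality holds for any continuous function in place of $\varphi_B$, by uniform approximation with locally constant functions. By Fubini's theorem, the last term is the integral over $B$ of the right-hand side of (b). As $B$ is arbitrary, (b) follows.
\end{proof}

\begin{definition}
A positive set $\Omega_0\subseteq\Omega$ is \emph{$i$-saturated} if $\{(u,v)\in B^2:W_i(u,v)>0\}$ is positive for every positive $B\subseteq\Omega_0$.
\end{definition}

\begin{lemma}\label{lm:rec}
Let $\Omega_0$ be $i$-saturated.
\begin{enumerate}[(a)]
\item Almost every $w\in\Omega_0$ is in the closure of $V_i(w)$.
\item For almost all $(u,w)\in\Omega_0^2$ with $W_i(u,w)>0$, the point $u$ is in the closure of $V_i(u)\cap V_i(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Again, fix $D\in\mc A$.

(a) Suppose that $B=\{w\in\Omega_0\cap\wh D:D\cap V_i(w)=\emptyset\}$ is positive. Then the pairs $(u,w)\in B^2$ with $W_i(u,w)>0$ form a positive set. In each such pair $u$ is outside the closure of $V_i(w)$. This contradicts Lemma \ref{lm:ae}(a).

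(b) Let $B$ be the set of $(u,w)\in(\Omega_0\cap\wh D)\times\Omega_0$ with $W_i(u,w)>0$ and $D\cap V_i(u)\cap V_i(w)=\emptyset$, and suppose that $B$ is positive. Apply saturation to the positive sections $\{u:(u,w)\in B\}$. We get a positive set of triples $(u',u,w)$ with $(u',w),(u,w)\in B$ and $W_i(u',u)>0$. In each of them $W_i(u',w)>0$ as well, but $u'$ is outside the closure of $V_i(u)\cap V_i(w)$. This contradicts Lemma \ref{lm:ae}(a) for $m=2$.
\end{proof}

\subsection{Frames}

We now describe the structure into which we will embed our graphs.

\begin{definition}
Let $0<\theta\le1$. A \emph{$\theta$-frame in color $i$} consists of a set $X\subseteq\NN$, increasing sequences $(x_n)$ and $(h_n)$ in $X$ with $x_n,h_n\ge2^n$, and a number $\kappa>0$, such that
\begin{enumerate}[(F1)]
\item each of the two sequences spans a complete graph in color $i$;
\item each element of $X$ is joined in color $i$ to all but finitely many $h_n$;
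\item for every finite $A\subseteq\{x_n:n\in\NN\}$ and every up-set $\mc U$ of subsets of $A$,
\[
\ud\big(\{y\in X:N(y,i)\cap A\in\mc U\}\big)\ge\kappa P_\theta(\mc U).
\]
\end{enumerate}
The frame is \emph{two-way} if $x_n=h_n$ for all $n$.
\end{definition}

To obtain (F3) we thin out a sequence until it behaves like a conditionally independent one. This is an elementary instance of the subsequence principle, cf.\ \cite{A}.

\begin{lemma}\label{lm:frame}
Let $\Omega_0$ be $i$-saturated and $0<\theta\le1$.
\begin{enumerate}[(a)]
\item If $\{(u,v)\in\Omega_0^2:W_i(u,v)\ge\theta\}$ is positive, then there is a $\theta$-frame in color $i$.
\item If $\{(u,v)\in\Omega_0^2:W_i(u,v)\ge\theta,\ W_i(v,u)>0\}$ is positive, then there is a two-way $\theta$-frame in color $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u,w\in\Omega$ let $\psi(v)=W_i(v,w)$ if $W_i(u,v)\ge\theta$, and $\psi(v)=0$ otherwise. We first choose non-principal $u$ and $w$ such that
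\begin{enumerate}[(i)]
\item $\int\psi\,d\nu>0$;
\item $w$ is in the closure of $V_i(w)$, and $u$ is in the closure of $V_i(u)\cap V_i(w)$;
\item $w$ satisfies the conclusion of Lemma \ref{lm:ae}(b) with $m=1$.
\end{enumerate}
In case (b), condition (i) holds with $w=u$ for a positive set of $u\in\Omega_0$, and almost all of these satisfy (ii) and (iii). In case (a), apply saturation to the positive sections $\{v\in\Omega_0:W_i(u,v)\ge\theta\}$. We get a positive set of triples $(u,v,w)\in\Omega_0^3$ with $W_i(u,v)\ge\theta$, $W_i(u,w)\ge\theta$ and $W_i(v,w)>0$. So a positive set of pairs $(u,w)\in\Omega_0^2$ satisfies (i) and $W_i(u,w)>0$. Almost all of these satisfy (ii) and (iii), by Lemmas \ref{lm:rec} and \ref{lm:ae}.

Let $X=V_i(w)$ and $\varepsilon_n=2^{-n-1}$. We choose $x_n\in V_i(u)\cap V_i(w)$ by induction, converging to $u$. Write $A_n=\{x_1,\dots,x_n\}$, and for $S\subseteq A_{n-1}$ let $D_S=\{y:N(y,i)\cap A_{n-1}=S\}\in\mc A$. We require that $x_n\in N(x_j,i)$ for $j<n$, and that
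\begin{equation}\label{eq:step}
\int_{\wh{D_S}}\psi(v)W_i(x_n,v)\,d\nu(v)\ge(1-\varepsilon_n)\,\theta\int_{\wh{D_S}}\psi\,d\nu\qquad\text{for all }S\subseteq A_{n-1}.
\end{equation}
The first requirement holds near $u$ because $x_j\in V_i(u)$. The second holds near $u$ by Lemma \ref{lm:kernel}(c), because $\psi(v)W_i(u,v)\ge\theta\psi(v)$. So by (ii) there are arbitrarily large choices for $x_n$.

In case (b) let $h_n=x_n$. In case (a) choose, in the same way, a fast growing sequence $h_n\in V_i(w)$ converging to $w$ with $h_n\in N(h_j,i)$ for $j<n$. Then (F1) holds. So does (F2), since $\wh{N(y,i)}$ is a neighborhood of $w$ for every $y\in X$.

It suffices to check (F3) for $A=A_n$. For a family $\mc U$ of subsets of $A_n$, let $D_{\mc U}=\{y:N(y,i)\cap A_n\in\mc U\}$ and $Q(\mc U)=\int_{\wh{D_{\mc U}}}\psi\,d\nu$. We claim that every up-set $\mc U$ satisfies
\begin{equation}\label{eq:dom}
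Q(\mc U)\ge P_\theta(\mc U)\prod_{j\le n}(1-\varepsilon_j)\int\psi\,d\nu .
\end{equation}
This is trivial for $n=0$. For $n\ge1$ let $\mc U_0$ and $\mc U_1$ consist of the sets $S\subseteq A_{n-1}$ with $S\in\mc U$ and $S\cup\{x_n\}\in\mc U$, respectively. These are up-sets and $\mc U_0\subseteq\mc U_1$. Summing \eqref{eq:step} over $S\in\mc U_1\setm\mc U_0$ gives
\[
Q(\mc U)\ge Q(\mc U_0)+(1-\varepsilon_n)\theta\big(Q(\mc U_1)-Q(\mc U_0)\big)\ge(1-\varepsilon_n)\big((1-\theta)Q(\mc U_0)+\theta Q(\mc U_1)\big),
\]
and \eqref{eq:dom} follows by induction. By (iii) we have $\ud(D_{\mc U}\cap X)\ge Q(\mc U)$. Hence (F3) holds with $\kappa=\frac12\int\psi\,d\nu$.
\end{proof}

\section{Characterizations of Ramsey-dense graphs}\label{sc:char}

This section is devoted to the following two results.

\begin{theorem}\label{tm:odd}
Let $r=2b+1$ with $b\ge1$. A graph $G$ is $r$-Ramsey-dense iff
\begin{enumerate}[(a)]
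\item $G$ is $1/r$-unruled, and
\item for every $\alpha\in[0,1/r]$, $G$ is $\alpha$-unruled or $(1-\alpha)/b$-contracting.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{tm:all}
(1) Let $r\ge2$. Every $r$-Ramsey-dense graph is $1/r$-unruled. Conversely, a $1/r$-unruled graph is $r$-Ramsey-dense provided that it is $2/r$-contracting.

(2) A graph is $r$-Ramsey-dense for all $r$ iff it is $\theta$-contracting for all $\theta\in(0,1]$.
\end{theorem}

By Observation \ref{obs}(2), the second statement contains \cite[Theorem 1.6]{CDM}.

\subsection{Embeddings into frames}

In both lemmas below we build the embedding in rounds. Each round first places the next vertex of $G$, and then covers a fixed proportion of a long initial segment of $\NN$. We fix an enumeration of $V(G)$.

\begin{lemma}\label{lm:emb1}
Let $0<\theta<1$. If $G$ is $\theta$-unruled and there is a two-way $\theta$-frame in color $i$, then $G$ has a dense embedding in color $i$.
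\end{lemma}

\begin{proof}
For a finite $D\subseteq V(G)$ and $T\subseteq D$, let $p(D,T)$ be the probability that $T\cup S$ meets every ruling set, where $S$ is a $\theta$-random subset of $V(G)\setm D$. Let $\rho=p(\emptyset,\emptyset)>0$. The function $p$ is non-decreasing in $T$, and we have the following.
\begin{enumerate}[(i)]
\item If $v\notin D$, then $p(D,T)=\theta\,p(D\cup\{v\},T\cup\{v\})+(1-\theta)\,p(D\cup\{v\},T)$.
\item $p(D\cup\{v\},T)\to p(D,T)$ as $v$ runs through the enumeration.
\item If $p(D,T)>0$, then infinitely many vertices $v$ satisfy $N_G(v)\cap D\subseteq T$.
\end{enumerate}
For (ii), note that $p(D\cup\{v\},T)$ is obtained by conditioning on $v\notin S$, which has probability $1-\theta>0$, and that any event can be approximated in measure by events depending on finitely many vertices. For (iii), note that $D\setm T$ cannot be ruling.

At every moment, $f$ will be an embedding of $G[D]$ into $X$ in color $i$ for some finite $D$. Let $A$ be the set of vertices of $D$ which are mapped into the sequence $(x_n)$. We maintain that
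\begin{equation}\label{eq:inv}
\text{the expectation of $p(D,T)$, for a $\theta$-random $T\subseteq A$, is greater than $\rho/2$.}
\end{equation}
We start with $D=\emptyset$. Round $k$ has two steps.

First, map the first vertex outside $D$ to an unused $x_n$ which is joined to all of $f(D)$ in color $i$. This is possible by (F2), and \eqref{eq:inv} is preserved by (i).

Second, let $\mc U=\{T\subseteq A:p(D,T)>0\}$. This is an up-set, and $P_\theta(\mc U)>\rho/2$ by \eqref{eq:inv}. For $y\in X$ let $T_y=\{z\in A:y\in N(f(z),i)\}$. By (F3) there is $n\ge k$ such that at least $\kappa\rho n/2$ elements $y\in X\cap[n]$ are unused, are not terms of the sequence $(x_j)$, and satisfy $T_y\in\mc U$.

We cover these elements one at a time, keeping $A$ and $\mc U$ fixed while $D$ grows. Along with \eqref{eq:inv} we maintain that $p(D,T)>0$ for all $T\in\mc U$. Given $y$, by (iii) there are infinitely many $v\notin D$ with $N_G(v)\cap D\subseteq T_y$. By (ii), all but finitely many of them can be added to $D$ without violating our finitely many strict inequalities. Take such a $v$ and let $f(v)=y$.

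In the end $f$ is defined on all of $V(G)$, and its range has upper density at least $\kappa\rho/2$.
\end{proof}

\begin{lemma}\label{lm:emb2}
Let $0<\theta\le1$. If $G$ is $\theta$-contracting and there is a $\theta$-frame in color $i$, then $G$ has a dense embedding in color $i$.
\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that $(x_n)$ and $(h_n)$ have no common term. Let $A_m=\{x_1,\dots,x_m\}$. For each $m\ge1$ and each up-set $\mc U$ of subsets of $A_m$ with $P_\theta(\mc U)>0$, use (F3) to choose $n(m,\mc U)\ge m$ and
\[
X(m,\mc U)\subseteq\{y\in X\cap[n(m,\mc U)]:N(y,i)\cap A_m\in\mc U\}
\]
of size at least $\kappa P_\theta(\mc U)\,n(m,\mc U)/2$. Doing this recursively, we can make these finite sets disjoint from each other and from the two sequences. Choose a non-decreasing $g$ with $g(m)\ge|X(m,\mc U)|$ for all $m$ and $\mc U$. Take $L$ and $\delta$ for this $g$ from Definition \ref{df:contr}.

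At every moment we have an embedding $f$ of $G[D]$ in color $i$, where $D$ is finite, and a counter $m$, such that
\begin{enumerate}[(i)]
\item $f(D\cap L)\subseteq A_m$;
\item each vertex of $D\setm L$ is mapped to some $h_n$ or into some $X(m',\mc U)$ with $m'\le m$;
\item $\tr(v)\subseteq D$ for all $v\in D\setm L$.
\end{enumerate}
We start with $D=\emptyset$ and $m=0$. Any finite subset of $L\setm D$ can be \emph{added}: we map it to $x_{m+1},x_{m+2},\dots$ and raise the counter by its size. This is legitimate by (F1), since by (iii) its vertices have no neighbors in $D\setm L$. Again, each round has two steps.

First, let $v$ be the first vertex outside $D$. If $v\in L$, add it. Otherwise add $\tr(v)\setm D$, and then map $v$ to an unused $h_n$ which is joined to all of $f(D)$ in color $i$.

Second, choose a finite $H$ with $D\setm L\subseteq H\subseteq V(G)\setm L$ and $|H|>m$. Take $Y$ and $F$ from Definition \ref{df:contr}. Add $F\setm D$. The counter is still less than $|F|+|H|$, and we raise it to $m=|F|+|H|$. Let $\mc U$ consist of the sets $S\subseteq A_m$ for which $F\cap f^{-1}(S)$ contains the traces of at least $g(m)$ vertices of $Y$. Then $\mc U$ is an up-set with $P_\theta(\mc U)\ge\delta$, and $X(m,\mc U)$ is unused so far.

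As $|X(m,\mc U)|\le g(m)$, we can greedily choose distinct $v_y\in Y$ for $y\in X(m,\mc U)$ so that $f(\tr(v_y))\subseteq N(y,i)$. The vertices $v_y$ are outside $D$ and pairwise non-adjacent, and they have no neighbors in $D\setm L$. So setting $f(v_y)=y$ extends the embedding and preserves (i)--(iii).

In the end $f$ is defined on all of $V(G)$. The counter tends to infinity, so the range of $f$ has upper density at least $\kappa\delta/2$.
\end{proof}

\subsection{The proofs of Theorems \ref{tm:odd} and \ref{tm:all}}

Given $G$, call a pair $(p,q)\in[0,1]^2$ \emph{good} if one of the following holds:
\begin{enumerate}[(I)]
\item $q>0$ and $G$ is $\theta$-unruled for some $\theta\in(0,1)$ with $\theta\le p$;
\item $G$ is $\theta$-contracting for some $\theta\in(0,p]$.
\end{enumerate}

\begin{lemma}\label{lm:good}
Suppose that for any two probability vectors $(p_1,\dots,p_r)$ and $(q_1,\dots,q_r)$ there is an $i$ such that $(p_i,q_i)$ or $(q_i,p_i)$ is good. Then $G$ is $r$-Ramsey-dense.
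\end{lemma}

\begin{proof}
Fix an $r$-edge coloring. For each color $i$ consider the set of $(u,v)\in\Omega^2$ for which $(W_i(u,v),W_i(v,u))$ satisfies (I), and the set for which it satisfies (II). This gives $2r$ sets $E_1,\dots,E_{2r}$. The values of $\theta$ allowed by $G$ in (I), or in (II), form an interval, so only countably many of them are needed to define $E_j$. In particular each $E_j$ is Borel. By Lemma \ref{lm:kernel}(a), for almost all $(u,v)$ either $(u,v)$ or $(v,u)$ lies in some $E_j$.

There are $j$ and a positive set $\Omega_0$ such that $E_j\cap B^2$ is positive for all positive $B\subseteq\Omega_0$. Indeed, otherwise we could choose positive sets $B_1\supseteq\dots\supseteq B_{2r}$ with each $E_j\cap B_j^2$ null, and then $B_{2r}^2$ would be null.

Let $i$ be the color of $E_j$. Since $W_i>0$ on $E_j$, the set $\Omega_0$ is $i$-saturated. Moreover, a single $\theta$ witnesses membership in $E_j$ on a positive subset of $\Omega_0^2$. If $E_j$ comes from (I), apply Lemmas \ref{lm:frame}(b) and \ref{lm:emb1}. If it comes from (II), apply Lemmas \ref{lm:frame}(a) and \ref{lm:emb2}.
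\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:odd}]
Theorem \ref{tm:nec} with $r$ and $0$ in place of $a$ and $b$ shows that (a) is necessary. With $a=1$ it shows that (b) is necessary.

Assume (a) and (b), and suppose that the vectors $(p_i)$ and $(q_i)$ violate the hypothesis of Lemma \ref{lm:good}. Let $J=\{i:p_i,q_i>0\}$ and $a=|J|$. Let $\alpha$ be the largest of the numbers $p_i,q_i$ with $i\in J$, and let $\alpha=0$ if $J$ is empty. By (a) and (I) we have $\alpha<1/r$.

The graph $G$ is not $\alpha$-unruled. For $\alpha>0$ this follows from (I). For $\alpha=0$ it follows from Observation \ref{obs}(2), since otherwise any positive coordinate would give a pair satisfying (II). So, by (b), $G$ is $\beta$-contracting for
\[
\beta=(1-\alpha)/b>2/r>2\alpha .
\]
By (II), all the $p_i$ and $q_i$ are less than $\beta$.

Let $b'$ be the number of $i\notin J$ with $p_i>0$. Interchanging the two vectors if necessary, we may assume that $b'\le(r-a)/2$. As $a\alpha<1$, we have $b'\ge1$, and therefore
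\[
1=\sum_ip_i<a\alpha+b'\beta .
\]
If $a=0$, then $b'\le b$ and the right-hand side is at most $b\beta=1$. If $a\ge1$, then it is at most
\[
a\alpha+\frac{r-a}2\,\beta=\alpha+b\beta+(a-1)\left(\alpha-\frac\beta2\right)\le1 .
\]
Both cases are contradictory, so Lemma \ref{lm:good} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:all}]
(1) The first assertion is Theorem \ref{tm:nec} with $a=r$ and $b=0$. For the converse we check the hypothesis of Lemma \ref{lm:good}. Some $i$ has $p_i+q_i\ge2/r$, and we may assume that $p_i\ge q_i$. If $q_i>0$, then (I) holds with $\theta=1/r$. If $q_i=0$, then (II) holds with $\theta=2/r$.

(2) If $G$ is $\theta$-contracting for all $\theta>0$, use Observation \ref{obs}(3) and part (1). Conversely, if $G$ is $(2b+1)$-Ramsey-dense, then it is $0$-unruled or $1/b$-contracting by Theorem \ref{tm:odd}. In either case it is $1/b$-contracting, by Observation \ref{obs}(2). Let $b$ tend to infinity.
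\end{proof}

\section{Graphs with infinite ruling number}\label{sc:ruling}

We can now answer the question of Corsten, DeBiasio and McKenney.

\begin{theorem}\label{tm:ruling}
(1) Let $r\ge2$ and $s_1,s_2,\ldots\in\NN$. There is an $r$-Ramsey-dense graph with pairwise disjoint ruling sets of sizes $s_1,s_2,\dots$ iff $\sum_j(1-1/r)^{s_j}<\infty$.

(2) There is a graph with infinite ruling number which is $r$-Ramsey-dense for all $r$.
\end{theorem}

\begin{proof}
If a graph as in (1) exists, then it is $1/r$-unruled by Theorem \ref{tm:all}(1). Hence $\prod_j\big(1-(1-1/r)^{s_j}\big)>0$, and the series converges.

Conversely, suppose that the series converges. Fix $j_0\ge1$ such that $s_j\ge2$ for $j>j_0$, and take disjoint sets $R_j$ of size $s_j$. For $j\le j_0$ let $L_j=R_j$. For $j>j_0$ pick $z_j\in R_j$ and let $L_j=R_j\setm\{z_j\}$. Pick $a_j\in L_j$ for every $j$. The graph $G$ is built on $\bigcup_jR_j$ and some new vertices as follows:
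\begin{itemize}
\item join $a_j$ to all vertices of $R_l$ whenever $j<l$;
\item for all $n\ge k\ge j_0$ and $\tau\in L_1\times\dots\times L_k$, take a new vertex $y_{\tau,n}$ and join it to the entries of $\tau$ and to $z_{k+1},\dots,z_n$.
\end{itemize}
A vertex without a neighbor in $R_j$ either lies in $R_1\cup\dots\cup R_j$ or is some $y_{\tau,n}$ with $n<j$. There are finitely many such vertices, so $R_j$ is ruling.

\begin{claim}
If $0<\theta<1$ and $\sum_j(1-\theta)^{s_j}<\infty$, then $G$ is $\theta$-contracting.
\end{claim}

\begin{proof}[Proof of the Claim]
The set $L=\bigcup_jL_j$ is closed: the trace of $z_l$ is $\{a_1,\dots,a_{l-1}\}$, and the trace of $y_{\tau,n}$ consists of the entries of $\tau$. Let
\[
\delta=\prod_j\big(1-(1-\theta)^{|L_j|}\big)>0 .
\]
Given $g$ and a finite set $H$ outside $L$, choose $k\ge j_0$ so that $z_j\notin H$ for $j>k$. Let $F=L_1\cup\dots\cup L_k$. For each $\tau\in L_1\times\dots\times L_k$, put $g(|F|+|H|)$ vertices of the form $y_{\tau,n}\notin H$ into $Y$. Then $Y$ is independent and has no neighbor in $H$, and its traces have union $F$. With probability at least $\delta$, a $\theta$-random subset of $F$ meets each of $L_1,\dots,L_k$. In that case it contains the entries of some $\tau$, and hence the traces of $g(|F|+|H|)$ vertices of $Y$.
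\end{proof}

By the Claim and Observation \ref{obs}, $G$ is $1/r$-unruled and $2/r$-contracting. So it is $r$-Ramsey-dense by Theorem \ref{tm:all}(1). The construction does not depend on $r$, so the choice $s_j=j$ proves (2).
\end{proof}

Taking $s_j=\lceil\log_{1+1/r}(j+1)\rceil$, the series converges for $r$ colors and diverges for $r+1$ colors. This yields

\begin{corollary}
For every $r\ge2$ there is a graph which is $r$-Ramsey-dense but not $(r+1)$-Ramsey-dense.
\end{corollary}

\section{Positive Ramsey upper density}\label{sc:Rd}

So far the density was allowed to depend on the coloring. With at least three colors, asking for a uniform bound leads to a class of graphs which does not depend on the number of colors.

\begin{definition}
A graph has \emph{finite height} if its vertices can be partitioned into independent sets $Z_1,\dots,Z_k$ so that, for each $j$, every vertex of $Z_j$ has finitely many neighbors in $Z_1\cup\dots\cup Z_{j-1}$.
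\end{definition}

\begin{theorem}\label{tm:Rd}
Let $r\ge3$. Then $\Rd_r(G)>0$ iff $G$ has infinitely many components or finite height.
\end{theorem}

Several ingredients are known. The coloring in the proof is that of \cite[Example 2.3]{CDM}, and the argument for infinitely many components is Lamaison's \cite{L}. If $Z_1$ is infinite, then $G$ is one-way locally finite in the sense of \cite{CDM}, and $\Rd_r(G)>0$ by \cite[Theorem 1.2]{CDM}. What we add is the case when the first few sets $Z_j$ are finite. Their vertices may then be adjacent to all the others.

\begin{proof}
Suppose that $G$ has $q<\infty$ components and $\Rd_r(G)>0$. Take $k>q/\Rd_r(G)$ and let $C_1,\dots,C_k$ be the residue classes modulo $k$. For $x<y$ with $x\in C_j$ and $y\in C_l$, give $xy$ color $1$, $2$ or $3$ according as $j<l$, $j>l$ or $j=l$. A copy of $G$ in color $3$ has upper density at most $q/k$. So $G$ has an embedding in color $1$ or $2$. The preimages of the classes, listed in increasing or decreasing order respectively, show that $G$ has finite height.

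For the converse, fix an $r$-edge coloring.

\medskip\noindent\textbf{Case 1:} \emph{$G$ has infinitely many components.}

By Ramsey's theorem, a maximal family of disjoint infinite monochromatic cliques covers all but finitely many vertices. The cliques of some color cover a set of upper density at least $1/r$. Splitting one of them, we may assume that there are infinitely many. Divide the components of $G$ into infinitely many infinite groups, and map these groups bijectively onto the cliques. Thus $\Rd_r(G)\ge1/r$.

\medskip\noindent\textbf{Case 2:} \emph{$G$ has finite height.}

Let $Y_0$ be the first infinite set among the $Z_j$. Let $S$ be the union of the earlier sets and $s=|S|$, and call the later sets $Y_1,\dots,Y_m$. Allowing an empty set, we may assume that $m\ge1$. Put $\ell=s+1+m$, let $n$ be the $r$-color Ramsey number of $K_\ell$, and let $\gamma=1/\big(r\binom n\ell\big)$.

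Choose $\omega_1,\dots,\omega_n\in\Omega$ independently at random. Almost surely, for all $a<b$ there is an $i$ with $W_i(\omega_a,\omega_b)\ge1/r$. By Ramsey's theorem and a union bound, there is a color $i$ for which the set
\[
E=\{(\omega_1,\dots,\omega_\ell):W_i(\omega_a,\omega_b)\ge1/r\text{ for all }a<b\}
\]
has measure at least $\gamma$. Write the elements of $E$ as $(u_1,\dots,u_s,v,w_1,\dots,w_m)$. By Fubini's theorem and Lemma \ref{lm:ae}, we can fix non-principal $u_1,\dots,u_s,w_1,\dots,w_m$ so that
\begin{enumerate}[(i)]
\item the set $B_0$ of those $v$ which complete them to an element of $E$ has measure at least $\gamma$;
\item each of these $s+m$ points is in the closure of $\bigcap_\omega V_i(\omega)$, where $\omega$ runs over the later ones among them;
\item $\mathbf w=(w_1,\dots,w_m)$ satisfies the conclusion of Lemma \ref{lm:ae}(b).
\end{enumerate}

For $a=1,\dots,s$ choose a vertex $x_a$ close to $u_a$ which lies in $V_i(\mathbf w)$ and in $V_i(u_b)$ for all $b>a$. Let $B_a=B_{a-1}\cap\wh{N(x_a,i)}$. If $x_a$ is close enough to $u_a$, then it is joined to $x_1,\dots,x_{a-1}$ in color $i$, and $\nu(B_a)\ge\nu(B_{a-1})/(2r)$ by Lemma \ref{lm:kernel}(c). By (iii), the set
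\[
X=V_i(\mathbf w)\cap\bigcap_{a\le s}N(x_a,i)
\]
has upper density at least $r^{-m}\nu(B_s)\ge r^{-m}(2r)^{-s}\gamma$.

By (ii) we can choose disjoint sets $R_1,\dots,R_m\subseteq\NN\setm\{x_1,\dots,x_s\}$ of density zero such that $R_j$ is a sequence converging to $w_j$, and $R_j\subseteq V_i(w_l)$ for all $l>j$. Map $S$ onto $\{x_1,\dots,x_s\}$, and map $Y_0$ bijectively onto $X\setm\bigcup_jR_j$. Then, for $j=1,\dots,m$ in turn, map the vertices of $Y_j$ into $R_j$ one by one. Each of them has finitely many neighbors in the earlier sets, and the images of these neighbors lie in $V_i(w_j)$. So all but finitely many elements of $R_j$ are suitable.

We get an embedding in color $i$ of upper density at least $r^{-m}(2r)^{-s}\gamma$. This bound does not depend on the coloring.
\end{proof}

A graph with infinitely many components has no ruling set. In a graph of finite height every ruling set meets the finite set $S$ above, because the vertices outside $S$ have finitely many neighbors in $Y_0$. So, in contrast with Theorem \ref{tm:ruling}, we have

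\begin{corollary}
If $r\ge3$ and $\Rd_r(G)>0$, then $G$ has finite ruling number.
\end{corollary}

\section{Further results and open problems}\label{sc:prob}

First, we show that condition (b) of Theorem \ref{tm:odd} cannot be omitted.

\begin{claim}
There is a graph which is $\theta$-unruled for all $\theta>0$ but is not $3$-Ramsey-dense.
\end{claim}

\begin{proof}
The vertex set is the union of disjoint sets $R_j$ with $|R_j|=j$. For $j\ge2$ choose $z_j\in R_1\cup\dots\cup R_{j-1}$ and $\tau_j\in R_1\times\dots\times R_{j-1}$. Do this so that for every vertex $z$, every $k$ and every $\tau\in R_1\times\dots\times R_k$ there are infinitely many $j$ for which $z_j=z$ and $\tau_j$ extends $\tau$. Join all vertices of $R_j$ to $z_j$ and to the entries of $\tau_j$. Clearly each $R_j$ is ruling.

A $\theta$-random set $S$ meets every $R_j$ with positive probability. Suppose that it does, and let $R\subseteq R_1\cup\dots\cup R_k$ be disjoint from $S$. Taking $z\notin R$ and a $\tau$ of length $k$ with entries in $S$, we find infinitely many vertices without a neighbor in $R$. So $R$ is not ruling. Hence the graph is $\theta$-unruled.

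Suppose that the graph is $1$-contracting, and let $L$ be a closed set given by Definition \ref{df:contr}. Then $L$ meets every $R_j$. Otherwise we could put $R_j$ into $H$, together with all vertices outside $L$ that have no neighbor in $R_j$, and no $Y$ would exist. But then every vertex has infinitely many neighbors in $L$. So $L$ is the whole vertex set, which is impossible. The graph is not $0$-unruled either, so Theorem \ref{tm:odd}(b) fails for $r=3$ and $\alpha=0$.
\end{proof}

Second, let $r$ be even. Among the $1/r$-unruled graphs, being $2/r$-contracting is sufficient for being $r$-Ramsey-dense. For $r\ge4$, being $2/(r-2)$-contracting is necessary, by Theorem \ref{tm:odd} applied to $r-1$. The gap arises because the coloring of Section \ref{sc:col} pairs up $2b$ colors and needs one more color for the edges between numbers of comparable size.

\begin{prob}
Characterize the $r$-Ramsey-dense graphs for even $r$, in particular for $r=2$.
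\end{prob}

Finally, Theorem \ref{tm:Rd} fails for two colors. The tree in which all degrees are infinite does not have finite height, but its $2$-color Ramsey upper density is $1/2$ by \cite{CDM}.

\begin{prob}
Characterize the graphs $G$ with $\Rd_2(G)>0$.
\end{prob}

\begin{thebibliography}{99}

\bibitem{A} D. J. Aldous, Limit theorems for subsequences of arbitrarily-dependent sequences of random variables, \emph{Z. Wahrsch. Verw. Gebiete} 40 (1977), 59--82.

\bibitem{B} V. Bergelson, Sets of recurrence of $\mathbb Z^m$-actions and properties of sets of differences in $\mathbb Z^m$, \emph{J. London Math. Soc.} (2) 31 (1985), 295--304.

\bibitem{CDLL} J. Corsten, L. DeBiasio, A. Lamaison, R. Lang, Upper density of monochromatic infinite paths, \emph{Adv. Comb.} (2019); arXiv:1808.03006.

\bibitem{CDM} J. Corsten, L. DeBiasio, P. McKenney, Density of monochromatic infinite subgraphs II, \emph{Forum Math. Sigma} 13 (2025), e91. Statement numbers refer to arXiv:2007.14277.

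\bibitem{ES} G. Elek, B. Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, \emph{Adv. Math.} 231 (2012), 1731--1772.

\bibitem{ESSS} M. Elekes, D. T. Soukup, L. Soukup, Z. Szentmikl\'ossy, Decompositions of edge-colored infinite complete graphs into monochromatic paths, \emph{Discrete Math.} 340 (2017), 2053--2069.

\bibitem{EG} P. Erd\H os, F. Galvin, Monochromatic infinite paths, \emph{Discrete Math.} 113 (1993), 59--70.

\bibitem{L} A. Lamaison, Ramsey upper density of infinite graphs, \emph{Combin. Probab. Comput.} 32 (2023); arXiv:2003.06329.

\bibitem{R} R. Rado, Monochromatic paths in graphs, \emph{Ann. Discrete Math.} 3 (1978), 191--194.

\bibitem{S} W. Sierpi\'nski, Sur un probl\`eme de la th\'eorie des relations, \emph{Ann. Scuola Norm. Sup. Pisa} (2) 2 (1933), 285--287.

\end{thebibliography}

\end{document}
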